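\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\avg}[1]{\bigl\langle #1 \bigr\rangle}

\begin{document}

\title{An elementary proof of shockpeakon creation in the Degasperis-Procesi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multipeakon solutions of the Degasperis-Procesi equation (DP) break down when their peaks collide. Szmigielski and Zhou showed by spectral methods that the peaks collide only in pairs and that each collision creates a shockpeakon. We give a short proof of this theorem, for any number of peaks, which uses no spectral theory. The peaks have bounded acceleration, and a modified Wronskian of any two neighbouring gaps cannot vanish. These two facts exclude triple collisions and determine both the blow-up of the masses and the shock. As a by-product we show that a collision occurs in positive time exactly when some peakon starts to the left of an antipeakon.
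\end{abstract}

\section{Introduction}

The Degasperis-Procesi (DP) equation \cite{dp,dhh},
\begin{equation}\label{eq:DP}
m_t+um_x+3u_xm=0,\qquad m=u-u_{xx},
\end{equation}
is an integrable relative of the Camassa-Holm (CH) equation. Unlike CH, it has discontinuous weak solutions \cite{ck,lundmark}, and the simplest setting in which to watch a discontinuity form is that of \emph{multipeakons}
\begin{equation}\label{eq:ansatz}
u(x,t)=\sum_{i=1}^n m_i(t)\,e^{-\abs{x-x_i(t)}},\qquad m=2\sum_{i=1}^n m_i\delta_{x_i}.
\end{equation}
Their positions $x_k$ and {\sl masses} $m_k$ evolve according to
\begin{equation}\label{eq:ode}
\dot x_k=u(x_k),\qquad \dot m_k=-2m_k\avg{u_x(x_k)},
\end{equation}
where $\avg{u_x(x_k)}=\frac12\bigl(u_x(x_k^-)+u_x(x_k^+)\bigr)$. A term with $m_k>0$ is a {\sl peakon}, and one with $m_k<0$ is an {\sl antipeakon}.

When all masses have the same sign there are no collisions, and \eqref{eq:ode} was solved explicitly by Lundmark and Szmigielski \cite{ls}. For $n=2$, Lundmark \cite{lundmark} found that a colliding peakon-antipeakon pair turns into a {\sl shockpeakon}, for which $m$ contains a $\delta'$ term. Szmigielski and Zhou proved that for $n=3$ there are no triple collisions and every collision creates a shockpeakon \cite[Corollaries 3.15, 3.16 and Theorem 3.17]{sz1}. They extended this to all $n$ in \cite{sz2}. The proof in \cite{sz1} follows the two outer peaks by means of the Weyl functions of a non-selfadjoint boundary value problem and of its adjoint. The proof in \cite{sz2} solves an inverse spectral problem to show that the masses are meromorphic in $t$, and then finds their poles through rank computations for a family of skew-symmetric matrices. We know of no other proof for $n\ge3$.

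Here we derive the theorem, for all $n$, directly from \eqref{eq:ode}. The first ingredient is a bound on the accelerations $\ddot x_k$. It is not new: it is the estimate behind the $L^\infty$ bound of Liu and Yin \cite{ly} for strong solutions, and it rests on a conservation law from \cite{dhh}, which was also used in \cite{ck} to control the $L^2$ norm. We include a proof for multipeakons. The second ingredient is a pair of identities for the variables $\tau_k=\tanh\frac12(x_{k+1}-x_k)$. They show that $m_k\tau_{k-1}\tau_k$ is essentially the Wronskian of $\tau_{k-1}$ and $\tau_k$, and that it solves a linear equation with a bounded coefficient. As in Sturm's classical argument, it follows that the zeros of $\tau_k$ are simple and are not zeros of $\tau_{k\pm1}$, which is all one needs. The idea of describing multipeakons by their heights $u(x_k)$ instead of their masses was used for CH by Holden and Raynaud \cite{hr}. The last step, a pairing with a test function, is the same as in \cite{sz1}.

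The two ingredients are established in Section \ref{sec:basic}. In Section \ref{sec:collisions} we deduce the absence of triple collisions (Corollary \ref{cor:notriple}) and the creation of shockpeakons (Theorem \ref{thm:shock}). Section \ref{sec:class} is not needed for these results. It uses the same lemmas to decide which initial data lead to a collision. The statements of \cite{sz1} about the location of the spectrum are not considered here.

\section{Accelerations and gaps of multipeakons}\label{sec:basic}

As in \cite{sz1,sz2}, we assume throughout that $x_1(0)<\dots<x_n(0)$ and that all $m_k(0)\neq0$. Let $[0,t_c)$ be the maximal interval on which the solution of \eqref{eq:ode} exists with $x_1<\dots<x_n$. By the second equation in \eqref{eq:ode}, each $m_k$ keeps its sign on this interval. Negative times are covered by the symmetry $t\mapsto-t$, $m_k\mapsto-m_k$.

A {\sl characteristic} is a solution of $\dot q=u(q,t)$. Since $u$ is Lipschitz in $x$, locally uniformly in $t\in[0,t_c)$, distinct characteristics never meet. Each $x_k$ is a characteristic. We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\R)$.

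\begin{lemma}\label{lem:acc}
On $[0,t_c)$ we have $\norm{u(t)}\le2\norm{u(0)}$, and every characteristic satisfies $\abs{\ddot q}\le K:=3\norm{u(0)}^2$.
\end{lemma}

\begin{proof}
Put $F=u_t+uu_x$. Away from the peaks $u_{xx}=u$, so
\[
F_x=u_{tx}+u_x^2+u^2,\qquad F_{xx}=u_t+4uu_x.
\]
By \eqref{eq:ansatz}, the jumps of $u_x$, $u_t$, $u_{tx}$ across $x_k$ are $-2m_k$, $2m_k\dot x_k$, $-2\dot m_k$. Hence the jumps of $F$ and $F_x$ are $2m_k\bigl(\dot x_k-u(x_k)\bigr)$ and $-2\dot m_k-4m_k\avg{u_x(x_k)}$, and both vanish by \eqref{eq:ode}. Thus $F$ is $C^1$ in $x$, it decays exponentially, and on the whole line
\begin{equation}\label{eq:F}
(1-\partial_x^2)F=-\tfrac32(u^2)_x,\qquad (4-\partial_x^2)F=3u_t.
\end{equation}
The second equation says that $F=Gu_t$, where $G=3(4-\partial_x^2)^{-1}$ is symmetric on $L^2(\R)$ and $0\le G\le\frac34$. Since $\int u^2u_x\,dx=0$, we get $(u,u_t)=(u,F)=(u,Gu_t)$. So $(u,u)-(u,Gu)$ is constant, and $\frac14\norm{u(t)}^2\le\norm{u(0)}^2$. The first equation in \eqref{eq:F} gives
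\begin{equation}\label{eq:Fint}
F(x,t)=\frac34\int_\R\sgn(x-y)\,e^{-\abs{x-y}}u(y,t)^2\,dy,
\end{equation}
whence $\abs F\le\frac34\norm{u(t)}^2\le K$. Finally, $\ddot q=F(q,t)$ by the chain rule. (For $q=x_k$, apply it to the smooth function which represents $u$ immediately to the right of $x_k$.)
\end{proof}

We now introduce
\[
l_k=x_{k+1}-x_k,\qquad \tau_k=\tanh\frac{l_k}2\qquad(1\le k<n),\qquad\qquad \tau_0=\tau_n=1.
\]

\begin{lemma}\label{lem:gaps}
Let $w_k=m_k\tau_{k-1}\tau_k$. Then for $1\le k\le n$
\begin{align}
2m_k&=\frac{\dot\tau_{k-1}}{\tau_{k-1}}-\frac{\dot\tau_k}{\tau_k}+(\tau_{k-1}+\tau_k)\,\dot x_k,\label{eq:mass}\\
\dot w_k&=(\tau_k-\tau_{k-1})\,\dot x_k\,w_k.\label{eq:w}
\end{align}
\end{lemma}

\begin{proof}
On $[x_k,x_{k+1}]$ the function $u$ solves $u_{xx}=u$ with boundary values $\dot x_k$ and $\dot x_{k+1}$, so
\begin{equation}\label{eq:interp}
u(x)=\frac{\dot x_k\sinh(x_{k+1}-x)+\dot x_{k+1}\sinh(x-x_k)}{\sinh l_k}.
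\end{equation}
We differentiate in $x$ at the endpoints and use $\tau_k=(\cosh l_k-1)/\sinh l_k$ and $\dot\tau_k/\tau_k=\dot l_k/\sinh l_k$. This gives
\begin{equation}\label{eq:slopes}
u_x(x_k^-)=\frac{\dot\tau_{k-1}}{\tau_{k-1}}+\tau_{k-1}\dot x_k,\qquad
u_x(x_k^+)=\frac{\dot\tau_k}{\tau_k}-\tau_k\dot x_k.
\end{equation}
These formulas also hold at $x_1^-$ and $x_n^+$, where $u_x=u$ and $u_x=-u$ respectively. The difference of the two slopes is $2m_k$, which is \eqref{eq:mass}. Their sum is $-\dot m_k/m_k$ by \eqref{eq:ode}, which is \eqref{eq:w}.
\end{proof}

\section{Multipeakons; collisions}\label{sec:collisions}

In this section $t_c<\infty$. By Lemma \ref{lem:acc} every $x_k$, and hence every $\tau_k$, extends to the closed interval $[0,t_c]$ with a Lipschitz derivative. We say that $m_j$ {\sl collides} with $m_{j+1}$ if $x_j(t_c)=x_{j+1}(t_c)$, that is, if $\tau_j(t_c)=0$.

The coefficient in the linear equation \eqref{eq:w} is bounded, so $w_k$ has a finite nonzero limit $w_k(t_c)$. Multiplying \eqref{eq:mass} by $\tau_{k-1}\tau_k$ and letting $t\to t_c^-$ we obtain
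\begin{equation}\label{eq:wronskian}
\dot\tau_{k-1}\tau_k-\tau_{k-1}\dot\tau_k+\tau_{k-1}\tau_k(\tau_{k-1}+\tau_k)\,\dot x_k=2w_k\neq0
\qquad\text{on all of }[0,t_c].
\end{equation}

\begin{corollary}[Absence of triple collisions]\label{cor:notriple}
At least one collision occurs at $t_c$, and no three positions coincide at $t_c$. Every mass that does not collide has a finite nonzero limit.
\end{corollary}

\begin{proof}
By \eqref{eq:wronskian}, $\tau_{k-1}$ and $\tau_k$ cannot both vanish at $t_c$. If neither vanishes, then $m_k=w_k/(\tau_{k-1}\tau_k)$ has a finite nonzero limit. If this were so for every $k$, the solution would continue past $t_c$ with $x_1<\dots<x_n$, contrary to the definition of $t_c$.
\end{proof}

\begin{theorem}[Shockpeakon creation]\label{thm:shock}
Suppose that $m_j$ collides with $m_{j+1}$ at time $t_c$, at the point $x_c$. Then the limits
\[
\mu=\lim_{t\to t_c^-}(m_j+m_{j+1}),\qquad
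s=\frac12\lim_{t\to t_c^-}\bigl(u(x_j(t),t)-u(x_{j+1}(t),t)\bigr)
\]
exist and are finite, and $s>0$. As $t\to t_c^-$,
\begin{equation}\label{eq:rates}
m_j=\frac1{2(t_c-t)}+\Oh(1),\qquad m_{j+1}=-\frac1{2(t_c-t)}+\Oh(1),
\end{equation}
and in $\mathscr D'(\R)$
\begin{equation}\label{eq:shock}
m_j\,\delta(x-x_j)+m_{j+1}\,\delta(x-x_{j+1})\longrightarrow\mu\,\delta(x-x_c)+s\,\delta'(x-x_c).
\end{equation}
\end{theorem}

\begin{proof}
Since $l_j(t_c)=0$, we have $s=-\frac12\dot l_j(t_c)=-\dot\tau_j(t_c)$. This number is nonzero by \eqref{eq:wronskian} with $k=j$, and it is positive because $\tau_j>0$ before $t_c$. As $\dot\tau_j$ is Lipschitz, $\dot\tau_j=-s+\Oh(t_c-t)$ and $\tau_j=s(t_c-t)+\Oh((t_c-t)^2)$. Therefore
\[
\frac{\dot\tau_j}{\tau_j}=-\frac1{t_c-t}+\Oh(1).
\]
This term enters formula \eqref{eq:mass} for $m_j$ and for $m_{j+1}$ with opposite signs. All other terms in these two formulas have finite limits, because $\tau_{j\pm1}(t_c)\neq0$ by Corollary \ref{cor:notriple}. This proves \eqref{eq:rates} and the existence of $\mu$.

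Since $l_j/(t_c-t)\to2s$, \eqref{eq:rates} gives $m_jl_j\to s$. Hence for every test function $\varphi$
\begin{align*}
m_j\varphi(x_j)+m_{j+1}\varphi(x_{j+1})
&=(m_j+m_{j+1})\,\varphi(x_{j+1})-m_jl_j\,\frac{\varphi(x_{j+1})-\varphi(x_j)}{l_j}\\
&\longrightarrow\mu\,\varphi(x_c)-s\,\varphi'(x_c),
\end{align*}
which is \eqref{eq:shock}.
\end{proof}

\begin{remark}
Several disjoint pairs may collide at $t_c$, and the theorem applies to each of them. The last computation only requires $\varphi$ to be $C^1$ near $x_c$. Taking $\varphi(y)=e^{-\abs{x-y}}$ with $x\neq x_c$, we see that the contribution of the pair to $u(x,t)$ tends to $\bigl(\mu-s\sgn(x-x_c)\bigr)e^{-\abs{x-x_c}}$. This is the shockpeakon of \cite{lundmark}, and $s>0$ is its entropy condition.
\end{remark}

Analyticity at $t_c$ is the starting point of the arguments in \cite{sz1,sz2}. We did not need it, but it can be recovered at little cost.

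\begin{corollary}
The positions are analytic at $t_c$, and the masses are meromorphic at $t_c$.
\end{corollary}

\begin{proof}
In $\ddot x_k=F(x_k,t)$, split the integral \eqref{eq:Fint} at $x_1,\dots,x_n$. The two unbounded intervals contribute $\frac14\dot x_1^2e^{x_1-x_k}-\frac14\dot x_n^2e^{x_k-x_n}$. On $[x_i,x_{i+1}]$ insert \eqref{eq:interp} and substitute $y=x_i+\theta l_i$, $0\le\theta\le1$. Since $\sinh(\theta l)/\sinh l$ extends to a real analytic function of $(\theta,l)\in\R^2$, we obtain a system $\ddot{\bf x}=f({\bf x},\dot{\bf x})$ with $f$ real analytic on all of $\R^{2n}$. Its solution with data $({\bf x}(t_c),\dot{\bf x}(t_c))$ at $t_c$ is analytic, and agrees with ours for $t<t_c$ by uniqueness. The claim about the masses follows from \eqref{eq:mass}.
\end{proof}

\section{Multipeakons; classification}\label{sec:class}

For $n=3$, the signs of the masses that lead to a collision were determined in \cite[Theorem 5.1]{sz1}. The existence of a collision was proved there under the hypothesis that no two eigenvalues add up to zero. The next theorem needs no such hypothesis and holds for all $n$. It is the multipeakon form of McKean's criterion for CH \cite{mckean}. For DP, that criterion was recently proved by Luo, Ye and Yin \cite{lyy} for data in $H^\sigma(\R)$ with $\sigma>5/2$, a class which contains no multipeakons.

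\begin{theorem}\label{thm:class}
We have $t_c<\infty$ if and only if $m_j(0)>0>m_{j+1}(0)$ for some $j$.
\end{theorem}

\begin{proof}
The masses keep their signs, so necessity follows from Corollary \ref{cor:notriple} and \eqref{eq:rates}. For the converse, suppose that $m_j>0>m_{j+1}$ and $t_c=\infty$.

\medskip
\noindent{\bf Claim I.} The function $u$ is bounded on $\R\times[0,\infty)$.

For $x<y$, the characteristics through $(x,t)$ and $(y,t)$ are still in the same order at time $t+1$. By Lemma \ref{lem:acc} this forces $u(x,t)\le u(y,t)+(y-x)+K$. Averaging over $y\in[x,x+1]$, or over $x\in[y-1,y]$, we get $\abs u\le2\norm{u(0)}+1+K$.

\medskip
\noindent{\bf Claim II.} There is $c>0$ such that $\abs{w_k(t)}\ge c$ for all $k$ and $t$.

By Claim I, all $\dot x_k$ and all $\dot\tau_k=\frac12(1-\tau_k^2)\dot l_k$ are bounded. Hence, by \eqref{eq:mass} multiplied by $\tau_{k-1}\tau_k$, all $w_k$ are bounded. Summation by parts in \eqref{eq:w} gives
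\[
\sum_{k=1}^n\frac{\dot w_k}{w_k}=\sum_{k=1}^{n-1}(1-\tau_k)\,\dot l_k=\sum_{k=1}^{n-1}\frac{2\dot\tau_k}{1+\tau_k}.
\]
So $w_1\cdots w_n$ is a nonzero constant multiple of $\prod_{k<n}(1+\tau_k)^2\ge1$. (Up to a numerical factor, this constant is the top-degree constant of motion of \cite{ls}.) The claim follows.

\medskip
Now let $Z=\abs{m_jm_{j+1}}^{1/2}\sinh^2(l_j/2)>0$. By \eqref{eq:slopes} and \eqref{eq:ode},
\begin{gather*}
\frac{d}{dt}\log\sinh^2\frac{l_j}2=\frac{\dot l_j}{\tau_j}=u_x(x_j^+)+u_x(x_{j+1}^-),\\
\frac{\dot m_j}{2m_j}=-u_x(x_j^+)-m_j,\qquad
\frac{\dot m_{j+1}}{2m_{j+1}}=-u_x(x_{j+1}^-)+m_{j+1}.
\end{gather*}
Adding these gives $\dot Z=(m_{j+1}-m_j)Z$. Since $m_j-m_{j+1}\ge2\abs{m_jm_{j+1}}^{1/2}$ and $\sinh(l_j/2)\ge\tau_j$,
\[
\dot Z\le-2\abs{m_jm_{j+1}}\,\tau_j^2\le-2\abs{w_jw_{j+1}}\le-2c^2.
\]
Thus $Z$ cannot stay positive for all $t\ge0$, a contradiction.
\end{proof}

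By \eqref{eq:rates}, a pair colliding in positive time has signs $(+-)$. By time reversal, a pair colliding in negative time has signs $(-+)$. Table \ref{table:1} lists the outcome for $n=3$.

\begin{table}[ht]
\caption{The colliding pair for three multipeakons}\label{table:1}
\centering
\begin{tabular}{c c c}
\hline\hline
Signs of $m_1,m_2,m_3$ & Negative time & Positive time\\
\hline
$+++$ & none & none\\
$++-$ & none & $m_2,m_3$\\
$+-+$ & $m_2,m_3$ & $m_1,m_2$\\
$+--$ & none & $m_1,m_2$\\
$-++$ & $m_1,m_2$ & none\\
$-+-$ & $m_1,m_2$ & $m_2,m_3$\\
$--+$ & $m_2,m_3$ & none\\
$---$ & none & none\\
\hline
\end{tabular}
\end{table}

\end{document}
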